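# Linear Controllers Are Exactly Optimal for Networked LQG Beyond a Logarithmic Communication Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear-quadratic-Gaussian (LQG) control over a graph in which each agent acts on the measurements taken within distance $\kappa$. This information structure is nonclassical, and earlier work provided only near-optimal controllers for it. We assume uniform stabilizability and detectability and nondegenerate noise. We prove that a linear policy is exactly optimal among all measurable policies once $\kappa$ exceeds a constant times the logarithm of the size of a $\kappa$-neighborhood. The result holds on every graph and does not require weak coupling. It covers state feedback, and output feedback whenever the centralized controller is stable. On graphs of subexponential growth, the required radius is independent of the network size. The optimal controller can be computed in polynomial time, and a least-squares problem gives its performance loss up to an exponentially small relative error. The logarithm is necessary: on graphs of degree three, a nonlinear index code can beat every affine policy at radii proportional to the logarithm of the network size.

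## 1. Introduction

An agent in a large network usually observes only its surroundings. The designer must choose how far measurements should travel, and then find the best controller for that choice. The second problem has resisted solution since Witsenhausen showed that a two-agent LQG problem can have a nonlinear optimum [2]. The cause is *signaling*: an agent can use the plant to pass information to agents who lack it. Decentralized synthesis is computationally intractable in general [3], and exact solutions are known mainly for information structures that remove the incentive to signal [4, 5, 6].

Shin, Lin, Qu, Wierman, and Anitescu [1] asked how performance depends on the degree of decentralization. They proved that the centralized LQR gain decays exponentially with distance. On graphs of subexponential growth, truncating it at radius $\kappa$ therefore loses exponentially little. This bounds the loss of one particular controller. The trade-off itself is set by the *best* controller of radius $\kappa$, which is the solution of a nonclassical team problem with arbitrarily many agents. Hence the question: *What is the optimal $\kappa$-distributed controller, and can it be computed?*

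We answer this question for every radius that satisfies

$$\kappa\ \ge\ \Omega\log(2D_\kappa). \tag{1.1}$$

Here $D_\kappa$ is the largest size of a $\kappa$-neighborhood. The constant $\Omega$ depends only on norm bounds and on the stabilizability and detectability margins. Under (1.1), the optimal controller is linear. The information structure remains nonclassical, but no nonlinear use of signaling pays for itself.

### 1.1. Contributions

The main result is Theorem 4.1. Under (1.1), the finite-horizon problem has a unique optimal policy, and it is linear. A linear time-invariant policy minimizes the average cost. The comparison class contains all measurable time-varying policies, and the information pattern may be memoryless, have perfect recall, or include delayed relaying. Under the graph assumption of [1], with bounded local dimensions, (1.1) holds for all $\kappa$ above a threshold independent of the network size (Corollary 4.2).

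We then determine the price of decentralization for each individual system (Theorem 4.3) and give a polynomial-time synthesis method (Theorem 4.4). In particular, under (1.1) the nonconvex problem of finding the best $\kappa$-sparse static gain is solved globally.

Two technical results underlie these theorems. Theorem 3.1 bounds the value of arbitrary nonlinear signaling by the Lagrange multipliers of the information constraints and the number of agents who can overhear a signal. Theorem 3.2 constructs a stationary linear policy whose multipliers are exponentially small, uniformly in the graph and the horizon.

Finally, Theorem 5.1 shows that the logarithm in (1.1) cannot be replaced by a more slowly growing function, even on graphs of degree three.

### 1.2. Related Works

Spatial decay of optimal controllers was studied for spatially invariant systems in [8] and for heterogeneous systems in [1, 9, 10]. It has been used to analyze distributed policy gradient methods [11] and, recently, localized system level synthesis [12]. These works bound the loss of a linear design relative to centralized control. They do not identify the optimal distributed policy. Even among sparse static gains, the feasible set can have exponentially many connected components [13].

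Linear policies are known to be optimal for static teams [4], partially nested teams [5], and one-step delayed sharing [7]. They are also optimal under stochastic nestedness [14], with substitutable actions [15], and in certain two-stage problems [16]. Quadratic invariance [6] makes the search over linear policies convex. The problems considered here have none of these properties in general. For longer sharing delays, see [17].

The closest work in spirit concerns Witsenhausen's two-stage scalar problem. Wu and Verdú [18] analyzed it through optimal transport, and Lu and Li [19] recently studied the parameters for which its optimum is affine. To our knowledge, no published result establishes exact linear optimality for general networks with a finite observation radius.

We borrow several tools. Changes of measure in team problems go back to Witsenhausen [20]. The entropy argument in Lemma B.1 is of the kind used for transport inequalities [21] and for bounding selection bias [22]. Exponential conjugation is due to Combes and Thomas [23], and we use weighted matrix algebras in the manner of Jaffard [24]. The parity signal in Section 5 is the basic index code of Birk and Kol [25].

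### 1.3. Notation

The graph $\mathcal G=(\mathcal V,\mathcal E)$ is finite and connected, with $N$ nodes and distance $d_{\mathcal G}$. Each scalar coordinate $a$ of a signal belongs to a node $i(a)$ and a time $t(a)$. We set

$$d(a,b):=d_{\mathcal G}(i(a),i(b))+|t(a)-t(b)|.$$

Matrices act on signals over a time set, which is either $\mathbb Z$ or $\{0,\dots,T-1\}$. A static matrix acts separately at each time, and $Z$ is the unit delay. A matrix is *causal* if $M_{ab}=0$ for $t(b)>t(a)$, and *strictly causal* if this also holds for $t(b)=t(a)$. On a finite horizon, a causal matrix is replaced by its restriction. This operation preserves products and causal inverses. For a time-invariant $M$, we write $M(k)$ for its block at lag $k$ and $\operatorname{tr}_0M:=\operatorname{tr}M(0)$.

The Euclidean and operator norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\|r\|_S^2:=r^\top Sr$. We also use

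$$\|M\|_\theta:=\max\Big\{\sup_a\sum_b e^{\theta d(a,b)}|M_{ab}|,\ \sup_b\sum_a e^{\theta d(a,b)}|M_{ab}|\Big\}.$$

This norm is complete, submultiplicative, and invariant under transposition, and it dominates $\|M\|$.

A *constant* is a positive number that depends only on the parameters $L,\alpha,\gamma$ of Assumption 2.1. The symbol $\lesssim$ hides a constant factor.

## 2. Problem Setting

We consider the system of [1] with Gaussian noise:

$$x(t+1)=Ax(t)+Bu(t)+w(t),\qquad y(t)=Cx(t)+w'(t). \tag{2.1}$$

The vectors $x,u,y$ stack nodal vectors of dimensions $n_{x_i},n_{u_i},n_{y_i}\ge0$, and $n$ is the sum of all these dimensions. The initial state and the noises $w(t)\sim\mathcal N(0,W)$ and $w'(t)\sim\mathcal N(0,V)$ are mutually independent. The stage cost is $\ell(t):=x(t)^\top Qx(t)+u(t)^\top Ru(t)$. The $(i,j)$ blocks of $A,B,C,Q,R,W,V$ vanish when $d_{\mathcal G}(i,j)>1$.

As in [1], a matrix $M$ is $(L,\alpha)$-*stable* if $\|M^t\|\le L\alpha^t$ for all $t\ge0$. The pair $(A,B)$ is $(L,\alpha)$-*stabilizable* if $A-BK$ is $(L,\alpha)$-stable for some $K$ with $\|K\|\le L$. Detectability is the transposed notion.

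**Assumption 2.1.** There are $L>1$ and $\alpha,\gamma\in(0,1)$ such that the following hold.

(a) The matrices $A,B,C,Q,R,W,V$ have norm at most $L$. Moreover $Q\succeq0$, $R\succeq\gamma I$, and $W\succeq\gamma I$.

(b) $(A,B)$ is $(L,\alpha)$-stabilizable, and $(A,Q^{1/2})$ is $(L,\alpha)$-detectable.

(c) One of two cases holds.
- *State feedback:* $C=I$ and $V=0$.
- *Output feedback:* $V\succeq\gamma I$, $(A,C)$ is $(L,\alpha)$-detectable, and the controller matrix $\Phi_c$ defined below is $(L,\alpha)$-stable.

For state feedback, this is the system assumption of [1] together with nondegenerate process noise.

### 2.1. Centralized LQG

Let $P$ be the stabilizing solution of the control Riccati equation. Let $\Psi$ be the steady-state prediction error covariance, so that $\Psi=W$ for state feedback. Define

$$S:=R+B^\top PB,\qquad K^\star:=S^{-1}B^\top PA,\qquad \Phi:=A-BK^\star,$$

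$$\Lambda:=C\Psi C^\top+V,\qquad K_f:=\Psi C^\top\Lambda^{-1},\qquad \Phi_c:=(I-K_fC)\Phi .$$

We take $x(0)\sim\mathcal N(0,\Psi)$. The finite-horizon and average costs of a policy $\pi$ are

$$J_T(\pi):=\mathbb E\Big[\sum_{t<T}\ell(t)+x(T)^\top Px(T)\Big],\qquad J(\pi):=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\,\ell(t).$$

The centralized optimal policy is $u=-K^cy$, where $K^c:=K^\star(I-Z\Phi_c)^{-1}K_f$. For state feedback, $K^c=K^\star$. We write $J_T^\star$ and $J^\star$ for its costs.

The Kalman innovations $\nu(t)\sim\mathcal N(0,\Lambda)$ are independent across time and do not depend on the policy. Appendix A.2 gives causal time-invariant matrices $U,Y,G$, with $G$ strictly causal, such that every causal policy of finite cost satisfies

$$y=Y\nu+Ge,\qquad J_T(\pi)=J_T^\star+\mathbb E\|Ue\|_S^2,\qquad e:=u+K^cy. \tag{2.2}$$

On each time set we put $H:=U^\top SU$ and $\Sigma:=Y\Lambda Y^\top$.

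### 2.2. $\kappa$-Distributed Control

A *$\kappa$-distributed pattern* consists of a memory $m\in\{0,1,\dots,\infty\}$ and radii $\kappa=\kappa_0\le\kappa_1\le\dots\le\infty$. At time $t$, agent $i$ knows

$$\{y_j(t-k):\ 0\le k\le\min(m,t),\ d_{\mathcal G}(i,j)\le\kappa_k\}.$$

If $m<\infty$, we require all radii to equal $\kappa$. For output feedback, we require $m\ge\kappa$. A policy is *admissible* if each $u_i(t)$ is a Borel function of this information.

We write $I_a$ for the set of measurement coordinates available to the input coordinate $a$. The projection $\Pi$ keeps the entries $(a,b)$ of a matrix with $b\in I_a$ and sets the others to zero. Thus $u=-Ky$ is admissible when $\Pi K=K$. Neighborhood size is measured by

$$D_r:=\max_{i\in\mathcal V}\sum_{j:\,d_{\mathcal G}(i,j)\le r}(1+n_{u_j}+n_{y_j}).$$

### 2.3. Examples

**Example 2.2 (Patterns).** The choice $m=0$ is the architecture of [1]. The choice $m=\infty$ with $\kappa_k=\kappa$ gives perfect recall, and so includes every local controller with internal state. If agents forward everything they know over radius $\kappa$ once per step, then $\kappa_k=\kappa(k+1)$. Taking $\kappa_k=\infty$ for large $k$ models a delayed global broadcast.

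**Example 2.3 (Nonclassical information).** Consider a long path with $B=C=I$, $V=0$, and constant radius $\kappa\ge1$. Agent $i$ sees $x_{i+\kappa}(t)$, which depends on $u_{i+\kappa}(t-1)$. That input may depend on $x_{i+2\kappa}(t-1)$, which agent $i$ never sees. The pattern is therefore not partially nested, however large $\kappa$ is.

## 3. Bounding the Value of Signaling

We first prove an inequality for a general team. In the next theorem and its proof, $G,\Sigma,\Gamma$ are arbitrary matrices.

Consider finitely many scalar decisions $v_a$ and measurements $y_b$ such that

$$y=\xi+Gv,\qquad \xi\sim\mathcal N(0,\Sigma),\qquad v_a=f_a(y_{I_a}). \tag{3.1}$$

Here $G$ is strictly causal, $I_a\subseteq\{b:t(b)\le t(a)\}$, and the functions $f_a$ are Borel. For a matrix $\Gamma=(\Gamma_{ab})$ and $k\ge1$, define

$$\beta_k:=\max_a\Big(\sum_{b\notin I_a,\ t(b)=t(a)-k}\Gamma_{ab}^2\Big)^{1/2},\qquad \mu_k:=\max_b\,\big|\{a:\ b\in I_a,\ t(a)-t(b)<k\}\big| .$$

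**Theorem 3.1.** *Suppose that $\Sigma\succeq\sigma I$ with $\sigma>0$, and that $\mathbb E\|v\|^2<\infty$. Then*

$$\big|\mathbb E\,v^\top\Gamma\Sigma^{-1}\xi\big|\le\chi\,\mathbb E\|v\|^2+\sigma^{-1/2}\|\Pi\Gamma\|_F\big(\mathbb E\|v\|^2\big)^{1/2},\qquad \chi:=\frac{2\|G\|}{\sigma}\sum_{k\ge1}\beta_k\sqrt{\mu_k}.$$

The proof is in Appendix B.1. In our application, $v$ is the deviation from a linear policy, and the left side bounds the possible gain from deviating. When $\Pi\Gamma=0$, this gain is *quadratic* in $v$, even if the policy is discontinuous. The number $\beta_k$ measures the value of missing information of age $k$. The number $\mu_k$ counts the decisions that can overhear a signal before that information is used.

To apply the theorem, write an arbitrary policy as $u=-(K^c+\Delta)y+v$, with $\Delta$ causal. Define

$$Y_\Delta:=(I+G\Delta)^{-1}Y,\qquad G_\Delta:=(I+G\Delta)^{-1}G,\qquad U_\Delta:=U(I+\Delta G)^{-1},$$

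$$\Sigma_\Delta:=Y_\Delta\Lambda Y_\Delta^\top,\qquad \Gamma(\Delta):=U_\Delta^\top SU\Delta\Sigma_\Delta .$$

Substituting $e=v-\Delta y$ in (2.2) gives $y=\xi+G_\Delta v$ with $\xi:=Y_\Delta\nu$. It also gives $Ue=U_\Delta v-U\Delta\xi$. Let $\pi_\Delta$ be the linear policy obtained for $v=0$. Then

$$J_T(\pi)-J_T(\pi_\Delta)=\mathbb E\|U_\Delta v\|_S^2-2\,\mathbb E\,v^\top\Gamma(\Delta)\Sigma_\Delta^{-1}\xi. \tag{3.2}$$

The matrix $2\Gamma(\Delta)$ is the gradient of the cost with respect to the linear gain. Stationarity means $\Pi\Gamma(\Delta)=0$. The remaining entries are then the multipliers of the information constraints.

**Theorem 3.2.** *There are constants $\theta$ and $\Omega$ with the following property. Suppose that Assumption 2.1 and (1.1) hold. Then, on each time set, there is a causal $\Delta^\circ$ such that $K^\circ:=K^c+\Delta^\circ$ satisfies*

$$\Pi K^\circ=K^\circ,\qquad \Pi\Gamma(\Delta^\circ)=0,\qquad \|\Delta^\circ\|_\theta\le e^{-\theta\kappa/2}.$$

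*On $\mathbb Z$, the matrix $K^\circ$ is time-invariant.*

The proof is in Appendix B.2. It is a contraction argument started at the truncated controller $\Pi K^c$. The decay rates in this argument do not depend on the graph. The graph enters only through factors polynomial in $D_\kappa$, and (1.1) absorbs them.

## 4. Optimality and Performance Analysis

Throughout this section we fix a $\kappa$-distributed pattern. The constants $\Omega$, $c$, and $\delta\in(0,1)$ depend only on $L,\alpha,\gamma$.

**Theorem 4.1.** *Suppose that Assumption 2.1 holds and that $\kappa\ge\Omega\log(2D_\kappa)$.*

*(a) For each $T$, there is an admissible linear policy $\pi_T^\circ$, given by $u=-K_T^\circ y$, such that every admissible $\pi$ satisfies*

$$J_T(\pi)\ge J_T(\pi_T^\circ)+c\,\mathbb E\|u+K_T^\circ y\|^2 .$$

*In particular, $\pi_T^\circ$ is the almost surely unique optimal policy.*

*(b) There is an admissible linear time-invariant policy $\pi^\circ$, given by $u(t)=-\sum_{k=0}^{t}K^\circ(k)y(t-k)$, with $\|K^\circ(k)\|\lesssim\delta^k$. It keeps $\mathbb E\|x(t)\|^2$ bounded, and every admissible $\pi$ satisfies*

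$$J(\pi)\ge J(\pi^\circ)+c\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\|u(t)+(K^\circ y)(t)\|^2 .$$

*The expectations on the right are taken under $\pi$.*

The proof is in Appendix B.3. By Theorem 3.2, the coefficient $\chi$ of Theorem 3.1 is exponentially small in $\kappa$, up to a power of $D_\kappa$. The first term of (3.2) therefore dominates the second for every deviation, large or small.

**Corollary 4.2.** *Suppose that Assumption 2.1 holds and that all local dimensions are at most $\bar n$.*

*(a) Suppose that at most $p(r)$ nodes lie at distance $r$ from any node, where $p$ is subexponential. Then the conclusions of Theorem 4.1 hold for all $\kappa\ge\bar\kappa$, where $\bar\kappa$ depends only on $L,\alpha,\gamma,\bar n,p$.*

*(b) On an arbitrary graph, they hold for all $\kappa\ge\Omega\log(2N(1+2\bar n))$.*

Indeed, $D_\kappa$ is at most $(1+2\bar n)\sum_{r\le\kappa}p(r)$ in case (a), and at most $N(1+2\bar n)$ in case (b).

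Next we evaluate the optimal cost. Define

$$q^\star:=\min_{K=\Pi K}\operatorname{tr}_0\big(H(K-K^c)\Sigma(K-K^c)^\top\big),\qquad \tau:=\sum_{k\ge0}\big\|(K^c-\Pi K^c)(k)\big\|_F^2 .$$

The minimum is over time-invariant $K$ with summable impulse response. It is a convex least-squares problem, obtained by ignoring the effect of deviations on later measurements.

**Theorem 4.3.** *Under the hypotheses of Theorem 4.1,*

$$(1-\delta^\kappa)q^\star\le\min_{\pi\ \mathrm{admissible}}J(\pi)-J^\star\le(1+\delta^\kappa)q^\star,\qquad c\tau\le q^\star\le\tau/c .$$

The proof is in Appendix B.4. Signaling of any kind thus changes the price of decentralization by only an exponentially small fraction.

**Theorem 4.4.** *Suppose that the hypotheses of Theorem 4.1 hold and that all radii equal $\kappa$. Given $P$, $\Psi$, and $\varepsilon\in(0,1)$, one can compute an admissible linear policy with $J\le J(\pi^\circ)+\varepsilon$. The number of arithmetic operations is polynomial in $n$, $\kappa$, and $\log(1/\varepsilon)$, for fixed $L,\alpha,\gamma$.*

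The proof is in Appendix B.5. The method is a preconditioned policy gradient iteration whose error bound halves at each step.

**Remark 4.5.** For state feedback with $m=0$, the optimal policy is a static gain with the same sparsity as the truncated gain of [1]. It is globally optimal among gains with that sparsity, and also among all nonlinear time-varying memoryless policies of radius $\kappa$. In general it differs from the truncated gain.

## 5. Necessity of the Logarithmic Radius

The factor $\mu_k$ in Theorem 3.1 suggests that nonlinear signaling may pay when exponentially many agents overhear one signal. The next theorem confirms this.

**Theorem 5.1.** *For each $\varepsilon\in(0,1)$, there is $\alpha\in(0,1)$ such that the following holds for all sufficiently large even $\kappa$. There is a state-feedback system with these properties.*

*(a) It satisfies Assumption 2.1 with parameters $(L,\alpha,\gamma)=(2,\alpha,1/2)$.*

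*(b) Its graph has maximum degree three, and $D_\kappa\le3N\le e^{\varepsilon\kappa}$.*

*(c) For constant radius $\kappa$ and any memory $m\ge1$, some admissible nonlinear policy has average cost strictly below the infimum over all admissible affine policies, including time-varying ones.*

The proof is in Appendix B.6. Each of $q$ agents needs one variable that it cannot see, but it sees the variables needed by all the others. A hub broadcasts the product of the $q$ signs at unit cost, and every agent learns something about its own variable. A linear signal must divide its power among the $q$ variables and never recovers its cost.

Hence the worst-case order $\log N$ in Corollary 4.2(b) is exact. Bounded degree cannot replace subexponential growth in Corollary 4.2(a). Since $\varepsilon$ is arbitrary, $\Omega$ must also depend on the system parameters.

## 6. Conclusions

Once the communication radius exceeds a constant times the logarithm of the neighborhood size, the nonclassical networked LQG problem has a linear optimal solution. That solution can be computed efficiently, and its cost gives the exact trade-off between decentralization and performance. The logarithmic condition is sharp in order.

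We have not optimized $\Omega$, and the value produced by the proof is conservative. Our results do not cover singular noise or output feedback with an unstable centralized controller. We also do not know whether particular graphs of exponential growth, such as trees, admit a threshold independent of their size.

## Appendix A. Preliminaries

### A.1. Localized Matrices

Let $f$ be a bounded, integer-valued function on $\mathcal V\times\mathbb Z$ that is $1$-Lipschitz for $d$. For $z\in\mathbb C$, let $M^{zf}$ have entries $e^{z(f(a)-f(b))}M_{ab}$. Its norm depends on $z$ only through $\operatorname{Re}z$.

We call $M$ *localized* if there are constants $c_1,\theta_1$ such that $\|M^{zf}\|\le c_1$ for all such $f$ and all $|\operatorname{Re}z|\le\theta_1$.

**Lemma A.1.**

*(a) If $\|M\|\lesssim1$ and $M_{ab}=0$ for $d(a,b)>2$, then $M$ is localized.*

*(b) Sums, products, transposes, and submatrices of localized matrices are localized.*

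*(c) If $M$ is localized and $\|M^{-1}\|\lesssim1$, then $M^{-1}$ is localized.*

*(d) A localized matrix satisfies $|M_{ab}|\le c_1e^{-\theta_1d(a,b)}$.*

*Proof.* For (a), write $M^{zf}=\sum_{|k|\le2}e^{zk}M_k$. The $M_k$ are the Fourier coefficients of this function on the imaginary axis, so $\|M_k\|\le\|M\|$. Part (b) is immediate.

For (c), the Schwarz lemma gives $\|M^{zf}-M\|\le2c_1|z|/\theta_1$ for $|z|\le\theta_1$. For real $|z|\le\theta_1/(4c_1\|M^{-1}\|)$, a Neumann series then gives

$$\|(M^{-1})^{zf}\|=\|(M^{zf})^{-1}\|\le2\|M^{-1}\|.$$

For (d), take $f=\min\{d(\cdot,b),d(a,b)\}$ and $z=\theta_1$. ∎

### A.2. The Centralized Closed Loop

We use three facts from [1, Appendix A]. They require only the bounds on $A,B,Q,R$ in Assumption 2.1(a) and Assumption 2.1(b), and they hold on every graph.

1. $\|P\|\lesssim1$.
2. $\|\Phi^t\|\lesssim\rho^t$ for a constant $\rho<1$.
3. The KKT matrix of the deterministic horizon-$T$ problem with terminal weight $Q$ has an inverse of norm $\lesssim1$, uniformly in $T$.

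The Kalman filter is

$$\nu=y-C\bar x,\qquad \hat x=\bar x+K_f\nu,\qquad \bar x=Z(A\hat x+Bu),$$

with $\bar x(0)=0$. Put $r:=u+K^\star\hat x$. Completing the square, and using the independence of $x(t)-\hat x(t)$ from $\nu(0),\dots,\nu(t)$, gives the standard identity $J_T=J_T^\star+\mathbb E\|r\|_S^2$. Also $J_T^\star=TJ^\star+\operatorname{tr}(P\Psi)$.

Let $E:=I-K_fC$, and define

$$F:=(I-Z\Phi)^{-1},\qquad F_c:=(I-Z\Phi_c)^{-1},\qquad F_o:=(I-ZEA)^{-1}.$$

Since $\bar x=Z(\Phi\hat x+Br)$ and $\hat x=E\bar x+K_fy$, we have three expressions for the estimate:

$$\hat x=F(ZBr+K_f\nu)=F_c(EZBr+K_fy)=F_o(EZBu+K_fy).$$

The last two show that $r=U(u+K^cy)$, where

$$U:=I+K^\star F_oEZB,\qquad U^{-1}=I-K^\star F_cEZB .$$

The first, together with $y=\nu+C(\hat x-K_f\nu)$, gives (2.2) with

$$Y:=I-CK_f+CFK_f,\qquad G:=CFZBU .$$

Setting $r=0$ shows that $Y^{-1}=I-CZ\Phi F_cK_f$.

**Lemma A.2.** *On every time set, the matrices $K^c,G,U^{\pm1},Y^{\pm1},S,\Lambda,H,\Sigma$ are localized. Moreover $H,\Sigma\succeq c_2I$ for a constant $c_2$.*

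*Proof.* By Lemma A.1(a),(c) and fact 3, the inverse KKT matrix is localized uniformly in $T$. Up to sign, the Hessian of the horizon-$T$ value function is a diagonal block of this inverse. These Hessians converge to $P$, so $P$ is localized. Since $S\succeq\gamma I$, the matrices $S,K^\star,\Phi$ are localized. By fact 2 and Lemma A.1(c), so is $F$.

For state feedback, $K_f=F_c=F_o=I$ and $\Lambda=W$.

For output feedback, apply the same argument to the dual data $(A^\top,C^\top,W,V)$. The required detectability holds with the gain $A^\top W^{-1/2}$, whose norm is at most $L/\sqrt\gamma$. Thus $\Psi,\Lambda,K_f$ are localized, and $AE$ is exponentially stable with constant parameters. The same holds for $EA$, because $(EA)^t=E(AE)^{t-1}A$. Hence $F_o$ is localized. Assumption 2.1(c) shows that $F_c$ is localized.

The formulas above and Lemma A.1(b) give the first claim. The second follows from $S,\Lambda\succeq\gamma I$ and $\|U^{-1}\|,\|Y^{-1}\|\lesssim1$. ∎

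### A.3. The Structured Least-Squares Problem

Write $D:=D_\kappa$. Covering a ball by balls of radius $\kappa$ gives $D_r\le D^{\lceil r/\kappa\rceil}$ for $r\ge1$. Under (1.1), it follows that

$$D_r\le De^{r/\Omega}\qquad(r\ge0). \tag{A.1}$$

**Lemma A.3.** *There is a constant $\theta$ such that the following holds on every time set, whenever (1.1) holds with $\Omega\ge1/\theta$.*

*(a) Each matrix $M$ in Lemma A.2 satisfies $\|M\|_{2\theta}\lesssim D$.*

*(b) There is a linear map $\mathcal R=\Pi\mathcal R\Pi$ with $\|\mathcal RM\|_\theta\lesssim D^2\|M\|_\theta$. For matrices of finite norm, it satisfies*

$$\Pi\big(H(\mathcal RM)\Sigma\big)=\Pi M,\qquad \mathcal R(HX\Sigma)=X\ \text{ if }X=\Pi X .$$

*On $\mathbb Z$, this map commutes with time shifts.*

*Proof.* Consider the map $\mathcal L:X\mapsto\Pi(HX\Sigma)$ on square-summable arrays supported on the pattern. It is a principal submatrix of $H\otimes\Sigma$, so $\mathcal L\succeq c_2^2I$.

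Let $f$ and $g$ be two functions as in Appendix A.1. Conjugating $\mathcal L$ by the weight $e^{z(f(a)+g(b))}$ gives a principal submatrix of $H^{zf}\otimes\Sigma^{zg}$. The proofs of Lemma A.1(c),(d) therefore apply and yield

$$\big|(\mathcal L^{-1})_{(a,b),(a',b')}\big|\lesssim e^{-4\theta(d(a,a')+d(b,b'))}$$

for a constant $\theta$. Decrease $\theta$ so that each matrix in Lemma A.2 also satisfies $|M_{ab}|\lesssim e^{-4\theta d(a,b)}$.

By (A.1), $\sum_be^{-2\theta d(a,b)}\lesssim D$, where $b$ ranges over input and measurement coordinates. This proves (a).

Define $\mathcal RM$ by applying the kernel of $\mathcal L^{-1}$ to $\Pi M$. Entrywise, $|\mathcal RM|\lesssim M_0|M|M_0$, where $(M_0)_{ab}:=e^{-4\theta d(a,b)}$ on the appropriate index sets. Since $\|M_0\|_\theta\lesssim D$, the norm bound follows. The kernels of $\mathcal L$ and $\mathcal L^{-1}$ have uniformly summable rows, so the inverse identities extend to bounded arrays. On $\mathbb Z$, both kernels are invariant under time shifts. ∎

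## Appendix B. Proofs

### B.1. Proof of Theorem 3.1

Put $p:=Gv$. By induction on time, $p_b$ is a function of the coordinates of $\xi$ at times before $t(b)$.

**Lemma B.1.** *Fix a decision $a$ and a time $s\le t(a)$. Let*

$$\mathcal O:=\{b:t(b)<s\}\cup I_a,\qquad \mathcal S:=\{b\in I_a:t(b)>s\}.$$

*If a vector $g$ vanishes on $\mathcal O$, then*

$$\big|\mathbb E[v_a\,g^\top\Sigma^{-1}\xi]\big|\le\frac{2\|g\|}{\sigma}\,(\mathbb Ev_a^2)^{1/2}\big(\mathbb E\|p_{\mathcal S}\|^2\big)^{1/2}.$$

*Proof.* Let $\sigma_0:=\sigma/2$. Realize $\xi=\xi'+\eta$ with independent Gaussian vectors $\xi'$ and $\eta$. Here $\eta$ is supported on $\mathcal S$ and has independent coordinates of variance $\sigma_0$ there. The covariance $\Sigma'$ of $\xi'$ satisfies $\Sigma'\succeq\sigma_0I$. Define

$$\zeta:=g^\top\Sigma'^{-1}\xi',\qquad \omega^2:=\mathbb E\zeta^2\le\|g\|^2/\sigma_0 .$$

We have $\mathbb E[\xi'\zeta]=\mathbb E[\xi\zeta]=g$. This has two consequences. First, $\zeta$ is independent of $(\xi'_{\mathcal O},\eta)$. Second, $\mathbb E[\zeta\mid\xi]=g^\top\Sigma^{-1}\xi$. Since $v_a$ is a function of $\xi$, it suffices to bound $\mathbb E[\zeta v_a]$.

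If $b\in I_a$ and $t(b)\le s$, then $y_b$ is determined by $\xi_b$ and the coordinates of $\xi$ before time $s$. Therefore, for some Borel function $f$,

$$v_a=f\big(\xi'_{\mathcal O\setminus\mathcal S},\ \xi'_{\mathcal S}+\eta_{\mathcal S}+p_{\mathcal S}\big).$$

For fixed $\xi'$, the map $\eta_{\mathcal S}\mapsto\eta_{\mathcal S}+p_{\mathcal S}$ is a triangular shift. It is thus a bijection that preserves Lebesgue measure. Consequently,

$$\mathcal D:=\exp\Big(-\frac{2\eta_{\mathcal S}^\top p_{\mathcal S}+\|p_{\mathcal S}\|^2}{2\sigma_0}\Big)$$

is a probability density. Under it, $(\xi',\eta_{\mathcal S}+p_{\mathcal S})$ has the original law of $(\xi',\eta_{\mathcal S})$.

Under this new measure, $\zeta\sim\mathcal N(0,\omega^2)$ is independent of $v_a$. Hence, for every real $\lambda$,

$$\mathbb E\Big[\mathcal D\exp\big(\lambda\zeta v_a-\tfrac12\lambda^2\omega^2v_a^2\big)\Big]=1 .$$

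Each $\eta_b$ is independent of $p_b$, so $\mathbb E\log\mathcal D=-\mathbb E\|p_{\mathcal S}\|^2/(2\sigma_0)$. Jensen's inequality gives

$$\lambda\,\mathbb E[\zeta v_a]-\tfrac12\lambda^2\omega^2\,\mathbb Ev_a^2\le\frac{\mathbb E\|p_{\mathcal S}\|^2}{2\sigma_0}.$$

Optimizing over $\lambda$ yields $(\mathbb E[\zeta v_a])^2\le(\omega^2/\sigma_0)\,\mathbb Ev_a^2\,\mathbb E\|p_{\mathcal S}\|^2$. Finally, $\omega^2/\sigma_0\le4\|g\|^2/\sigma^2$. ∎

We now prove the theorem. Split row $a$ of $\Gamma-\Pi\Gamma$ as $\sum_{k\ge0}g_{a,k}^\top$. The vector $g_{a,0}$ contains the entries at times at least $t(a)$. For $k\ge1$, the vector $g_{a,k}$ contains those at time $t(a)-k$.

Apply Lemma B.1 with $s=t(a)-k$, and denote the corresponding set by $\mathcal S_{a,k}$. For $k=0$, this set is empty and the contribution vanishes. For $k\ge1$, we have $\|g_{a,k}\|\le\beta_k$ and

$$\sum_a\mathbb E\|p_{\mathcal S_{a,k}}\|^2\le\mu_k\,\mathbb E\|Gv\|^2\le\mu_k\|G\|^2\,\mathbb E\|v\|^2 .$$

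Applying Cauchy–Schwarz in $a$ and summing over $k$ gives the term $\chi\,\mathbb E\|v\|^2$. The remaining term follows from Cauchy–Schwarz and $\mathbb E\|(\Pi\Gamma)\Sigma^{-1}\xi\|^2\le\|\Pi\Gamma\|_F^2/\sigma$. ∎

### B.2. Proof of Theorem 3.2

Take $\theta$ from Lemma A.3, and set $\varrho:=e^{-\theta\kappa/2}$. Write $O^*(x)$ for a quantity bounded by $(2D)^{c'}x$, where $c'$ is a constant.

By (1.1), $(2D)^{c'}\varrho\le e^{(c'/\Omega-\theta/2)\kappa}$ and $\kappa\ge\Omega\log2$. Enlarging $\Omega$ therefore makes any given $O^*(\varrho)$ quantity smaller than any prescribed constant. We do this finitely many times below. It does not change $\theta$.

Let $\Delta_0:=\Pi K^c-K^c$. Every nonzero entry of $\Delta_0$ has $d(a,b)>\kappa$. For state feedback, this holds because $K^c$ is static. For output feedback, it holds because $m\ge\kappa$. Thus

$$\|\Delta_0\|_\theta\le e^{-\theta\kappa}\|K^c\|_{2\theta}=O^*(\varrho^2).$$

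The matrix $\Delta^s:=\Delta_0-\mathcal R(H\Delta_0\Sigma)$ also has norm $O^*(\varrho^2)$. We may assume that both norms are at most $\varrho/2$, and that $\varrho\|G\|_\theta\le1/2$.

Now write

$$\Gamma(\Delta)=(I+\Delta G)^{-\top}H\Delta(I+G\Delta)^{-1}\Sigma(I+G\Delta)^{-\top}=H\Delta\Sigma+\mathcal Q(\Delta).$$

Consider the ball $\|\Delta\|_\theta\le\varrho$. By Neumann series, each of the three inverse factors is within $O^*(\varrho)$ of $I$ there, and is $O^*(1)$-Lipschitz in $\Delta$. Hence $\mathcal Q(0)=0$, and $\mathcal Q$ is $O^*(\varrho)$-Lipschitz on this ball. We may assume that $\mathcal R\mathcal Q$ is $\tfrac12$-Lipschitz.

Let

$$\mathfrak B:=\{\Delta_0+X:\ X=\Pi X,\ \|\Delta_0+X\|_\theta\le\varrho\}.$$

This is a nonempty complete set of causal matrices. By Lemma A.3(b), for $\Delta\in\mathfrak B$,

$$\mathcal T(\Delta):=\Delta-\mathcal R\Gamma(\Delta)=\Delta^s-\mathcal R\mathcal Q(\Delta). \tag{B.1}$$

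Thus $\mathcal T$ maps $\mathfrak B$ into itself and is a $\tfrac12$-contraction. Its fixed point $\Delta^\circ$ satisfies $\mathcal R\Gamma(\Delta^\circ)=0$, and hence $\Pi\Gamma(\Delta^\circ)=0$.

On $\mathbb Z$, the iterates of $\mathcal T$ starting from $\Delta_0$ are time-invariant. So is their limit. ∎

### B.3. Proof of Theorem 4.1

*Step 1: a finite-horizon inequality.* On the horizon $\{0,\dots,T-1\}$, let $\Delta$ satisfy $\Pi(K^c+\Delta)=K^c+\Delta$ and $\|\Delta\|_\theta\le\varrho$. Write $\Gamma_T$ for $\Gamma(\Delta)$ on this horizon.

The operator norms of $G$, $U^{-1}$, and $Y^{-1}$ are $\lesssim1$. Hence there are constants $h$ and $\sigma$ such that

$$U_\Delta^\top SU_\Delta\succeq hI,\qquad \Sigma_\Delta\succeq\sigma I,\qquad \|G_\Delta\|\lesssim1.$$

We also have $\|\Gamma_T\|_\theta=O^*(\varrho)$.

Let $\pi$ be admissible with $J_T(\pi)<\infty$. Then $v:=u+(K^c+\Delta)y$ is square integrable, and $v_a$ is a function of $y_{I_a}$. Thus (3.1) holds with $G_\Delta$ and $\Sigma_\Delta$. We estimate $\chi$ by considering three cases.

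- Suppose that $k\le m$ and $\kappa_k<\infty$. An unobserved entry at lag $k$ has $d(a,b)>k+\kappa_k$, so $\beta_k=O^*(\varrho)e^{-\theta(k+\kappa_k)}$. By (A.1), $\mu_k\le kD_{\kappa_k}\le kDe^{\theta\kappa_k}$.
- Suppose that $k\le m$ and $\kappa_k=\infty$. Then $\beta_k=0$.
- Suppose that $k>m$. Then all radii equal $\kappa$, so $\mu_k\le kD$. Also $\beta_k=O^*(\varrho)e^{-\theta k}$.

In every case, $\beta_k\sqrt{\mu_k}=O^*(\varrho)\sqrt k\,e^{-\theta k}$. Therefore $\chi=O^*(\varrho)$, and we may assume that $\chi\le h/4$.

Theorem 3.1, identity (3.2), and Young's inequality now give

$$J_T(\pi)\ge J_T(\pi_\Delta)+\frac h4\,\mathbb E\|v\|^2-\frac{4\|\Pi\Gamma_T\|_F^2}{h\sigma}. \tag{B.2}$$

Choosing the finite-horizon $\Delta^\circ$ of Theorem 3.2 makes the last term vanish. This proves (a).

*Step 2: the cost of a time-invariant policy.* Let $\Delta$ be causal and time-invariant, with $\|G\|\|\Delta\|\le1/2$. Under $\pi_\Delta$, we have $r=-U\Delta Y_\Delta\nu$. Hence $\mathbb E\|r(t)\|_S^2$ increases to

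$$\varphi(\Delta):=\operatorname{tr}_0\big(SU\Delta\Sigma_\Delta\Delta^\top U^\top\big)<\infty .$$

The state satisfies $x(t+1)=\Phi x(t)+Br(t)+BK^\star(x(t)-\hat x(t))+w(t)$, so it has bounded second moments. Consequently,

$$J(\pi_\Delta)=\lim_{T\to\infty}J_T(\pi_\Delta)/T=J^\star+\varphi(\Delta). \tag{B.3}$$

Take $\Delta=\Delta^\circ$ on $\mathbb Z$, and put $\pi^\circ:=\pi_{\Delta^\circ}$. We have $\|K^c(k)\|\lesssim\alpha^k$ and $\|\Delta^\circ(k)\|\le e^{-\theta k}$. Thus $\|K^\circ(k)\|\lesssim\delta^k$ with $\delta:=\max\{\alpha,e^{-\theta/4}\}$.

*Step 3: boundary terms.* Apply (B.2) to the restriction of this $\Delta$. With $\Xi:=SU\Delta Y_\Delta\Lambda$, the matrix on $\mathbb Z$ is

$$\Gamma(\Delta)_{ab}=\sum_{a',b'}(U_\Delta)_{a'a}\,\Xi_{a'b'}\,(Y_\Delta)_{bb'}.$$

All three factors are causal. So $(\Gamma_T)_{ab}$ is the same sum, with $a'$ and $b'$ restricted to the horizon. Each omitted term has

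$$d(a,a')+d(a',b')\ge\min\{t(a),T-t(a)\}.$$

Since $\Pi\Gamma(\Delta)=0$, row $a$ of $\Pi\Gamma_T$ has $\ell^1$ norm at most

$$\|U_\Delta\|_\theta\|\Xi\|_\theta\|Y_\Delta\|_\theta\,e^{-\theta\min\{t(a),\,T-t(a)\}}.$$

Thus $\|\Pi\Gamma_T\|_F$ is bounded in $T$.

*Step 4: the limit.* Suppose that $J(\pi)<\infty$. Choose $K'$ such that $A-K'Q^{1/2}$ is stable, and write

$$x(t+1)=(A-K'Q^{1/2})x(t)+K'Q^{1/2}x(t)+Bu(t)+w(t).$$

The last three terms have total expected energy $O(T)$ on the horizon. Hence $\sum_{t\le T}\mathbb E\|x(t)\|^2=O(T)$. It follows that $\mathbb E\|x(T)\|^2$ is bounded along some sequence $T\to\infty$.

Divide (B.2) by $T$ and pass to the limit along this sequence. The terminal cost and the boundary term disappear, and (B.3) gives (b). ∎

### B.4. Proof of Theorem 4.3

Let $q(\Delta):=\operatorname{tr}_0(H\Delta\Sigma\Delta^\top)$. The trace $\operatorname{tr}_0$ is cyclic on time-invariant matrices with summable impulse response.

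By Lemma A.3(b), $\Pi(H\Delta^s\Sigma)=0$. Hence $q(\Delta^s+X)=q(\Delta^s)+q(X)$ whenever $X=\Pi X$. This shows that $q^\star=q(\Delta^s)$.

For $\|\Delta\|\le\varrho$, we have $\|\Sigma_\Delta-\Sigma\|\lesssim\varrho$. Since $\Sigma\succeq c_2I$, enlarging $\Omega$ gives

$$(1-\delta^\kappa)\Sigma\preceq\Sigma_\Delta\preceq(1+\delta^\kappa)\Sigma .$$

Therefore $(1-\delta^\kappa)q(\Delta)\le\varphi(\Delta)\le(1+\delta^\kappa)q(\Delta)$. By Theorem 4.1(b) and (B.3),

$$(1-\delta^\kappa)q^\star\le(1-\delta^\kappa)q(\Delta^\circ)\le\varphi(\Delta^\circ)\le\varphi(\Delta^s)\le(1+\delta^\kappa)q^\star .$$

Finally, $H$ and $\Sigma$ are bounded above and below by constants. So $q(\Delta)$ is within constant factors of $\sum_k\|\Delta(k)\|_F^2$. Over the feasible set, this sum has minimum $\tau$, attained at $\Delta_0$. ∎

### B.5. Proof of Theorem 4.4

On the set $\|G\|\|\Delta\|\le1/2$, the function $\varphi$ is Lipschitz in the operator norm on bounded subsets. For $\|\Delta\|\le1$, its Lipschitz constant is $\lesssim n$.

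Deleting the lags of $K^\circ$ beyond $m'\ge\kappa$ therefore increases the cost by $\lesssim n\delta^{m'}$. By Theorem 4.1(b), the optimal policy with memory $m'$ does at least as well as this truncation. At a loss of $\varepsilon/2$, we may thus assume that $m\lesssim\kappa+\log(n/\varepsilon)$.

Run the iteration (B.1) on $\mathbb Z$, that is,

$$K_0:=\Pi K^c,\qquad K_{l+1}:=K_l-\mathcal R\,\Gamma(K_l-K^c).$$

Every iterate is admissible, and $\|K_l-K^\circ\|\le2^{1-l}\varrho$. Thus $O(1+\log(n/\varepsilon))$ steps suffice.

Each step requires only the lags $0,\dots,m$ of $\Gamma$. This matrix is a product of stable causal rational filters and their transposes, each of order $O(n(m+1))$. Stability follows from the small-gain bound $\|G\|\|K_l-K^c\|\le1/2$. The required coefficients are obtained from discrete Sylvester equations of this order.

Applying $\mathcal R$ means solving a positive definite linear system with at most $n^2(m+1)$ unknowns. Its coefficients are inner products of stable rational filters and are computed in the same way. All these operations have polynomial cost. ∎

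### B.6. Proof of Theorem 5.1

Set

$$\alpha:=2^{-\varepsilon/20},\qquad \kappa=2l,\qquad h:=\lfloor\varepsilon\kappa/5\rfloor,\qquad q:=2^h.$$

*The graph.* Take $q$ paths, called belts. Belt $i$ has nodes $(i,j)$ for $-l\le j\le l+2$. Call $(i,-l)$ *agent* $i$, and call $(i,l+2)$ *source* $i$. Add one *hub* node.

To each agent, each source, and the hub, attach a binary tree of depth $h+1$. To *link* two of these nodes, join unused leaves of their trees by a new path with $\kappa-2h-2$ edges. Link agent $i$ to source $j$ for all $j\ne i$. Link the hub to every agent and every source.

The maximum degree is three. Since $N=O(\kappa q^2)$, we have $3N\le e^{\varepsilon\kappa}$ for large $\kappa$. Linked nodes are within distance $\kappa$.

A path from agent $i$ to source $i$ traverses either a whole belt or at least two linking paths. For large $\kappa$, we have $2(\kappa-2h-2)\ge\kappa+2$, so its length is at least $\kappa+2$. Agent $i$ therefore sees neither $(i,l+2)$ nor $(i,l+1)$.

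*The system.* Every node has a scalar state, and $W=I$. Only the agents and the hub have inputs, denoted by $u_i$ and $u_o$. On each belt, omitting the belt index and the noise,

$$x_{-l}^+=u_i,\qquad x_j^+=\alpha x_{j-1}\quad(-l<j<0),\qquad x_0^+=\alpha(x_{-1}+x_1),$$

$$x_j^+=\alpha x_{j+1}\quad(0<j\le l+1),\qquad x_{l+2}^+=0 .$$

The hub state satisfies $x_o^+=u_o$ plus noise. All other states are pure noise. The stage cost is $u_o^2+\sum_i(u_i^2+x_{(i,0)}^2)$.

Since $\|A^t\|\le\sqrt2\,\alpha^t$, Assumption 2.1 holds with zero stabilizing and detecting gains. Also $D_\kappa\le3N$. This proves (a) and (b).

Write $z_i:=x_{(i,l+1)}$ and $\zeta_i:=x_{(i,l+2)}$. The variables $\zeta_i(t)$ are independent standard normals. For $t\ge1$, the state $z_i(t)$ is $\alpha\zeta_i(t-1)$ plus independent unit noise. Moreover,

$$x_{(i,0)}(t+l+1)=\alpha^lu_i(t)+\alpha^{l+1}z_i(t)+\text{noise entering after time }t .$$

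Complete the square and shift the state costs by $l+1$ steps. This shift does not change the average. Up to a policy-independent number, $J$ is then the upper limit of the time averages of

$$\psi(t):=\mathbb Eu_o(t)^2+s\sum_i\mathbb E\big(u_i(t)+bz_i(t)\big)^2,\qquad s:=1+\alpha^{2l},\quad b:=\alpha^{2l+1}/s .$$

The zero policy gives $\psi(t)=\psi_0:=sqb^2(1+\alpha^2)$ for $t\ge1$.

*Affine policies do no better than zero.* Under an affine policy, expand all signals in the independent primitive noises. Let $\Theta(t)$ be the matrix of coefficients of $\zeta(t)$ in $u(t)$, with rows $\Theta_i(t)$ and $\Theta_o(t)$.

Fix $i$ and $t\ge1$. Let $\vartheta$ be column $i$ of $\Theta(t-1)$. Let $\lambda$ collect the coefficients that $u_i(t)$ places on the current states of the agents and the hub. Agent $i$ sees neither $z_i$ nor $\zeta_i$, so $\zeta_i(t-1)$ can reach $u_i(t)$ only through these states.

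The variable $u_i(t)+bz_i(t)$ therefore has the following coefficients on distinct noises:

- $\Theta_i(t)$ on $\zeta(t)$;
- $b$ on the newest noise in $z_i(t)$;
- $\lambda$ on the newest noises in the states of the agents and the hub;
- $b\alpha+\lambda^\top\vartheta$ on $\zeta_i(t-1)$.

For every $\lambda$,

$$\|\lambda\|^2+(b\alpha+\lambda^\top\vartheta)^2\ge\frac{b^2\alpha^2}{1+\|\vartheta\|^2}\ge b^2\alpha^2(1-\|\vartheta\|^2).$$

Sum over $i$, and add $\mathbb Eu_o(t)^2\ge\|\Theta_o(t)\|^2$. Since $s\ge1$ and $sb^2\alpha^2\le1$, we obtain

$$\psi(t)\ge\psi_0+\|\Theta(t)\|_F^2-\|\Theta(t-1)\|_F^2 .$$

The sum over $t$ telescopes. Every affine policy thus has average value at least $\psi_0$.

*A nonlinear policy does better.* Let the hub apply $u_o(t):=\prod_j\operatorname{sign}\zeta_j(t)$. For $t\ge1$, agent $i$ can form

$$\varsigma_i(t):=x_o(t)\prod_{j\ne i}\operatorname{sign}\zeta_j(t-1).$$

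This equals $\operatorname{sign}\zeta_i(t-1)$ plus an independent standard normal variable. Hence $\mathbb E\varsigma_i^2=2$ and $\mathbb E[\varsigma_iz_i]=\alpha\sqrt{2/\pi}$.

With $u_i:=-b\alpha\varsigma_i/\sqrt{2\pi}$, we obtain

$$\psi(t)=\psi_0+1-\frac{sqb^2\alpha^2}{\pi}.$$

Finally, $qb^2\ge2^{\varepsilon\kappa/5-\varepsilon(\kappa+1)/10}/8$, which tends to infinity with $\kappa$. For large $\kappa$, the value is therefore strictly below $\psi_0$. This proves (c). ∎

## References

[1] S. Shin, Y. Lin, G. Qu, A. Wierman, and M. Anitescu, Near-optimal distributed linear-quadratic regulator for networked systems, *SIAM J. Control Optim.*, 61 (2023); arXiv:2204.05551.

[2] H. S. Witsenhausen, A counterexample in stochastic optimum control, *SIAM J. Control*, 6 (1968).

[3] V. D. Blondel and J. N. Tsitsiklis, A survey of computational complexity results in systems and control, *Automatica*, 36 (2000).

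[4] R. Radner, Team decision problems, *Ann. Math. Statist.*, 33 (1962).

[5] Y.-C. Ho and K.-C. Chu, Team decision theory and information structures in optimal control problems, Part I, *IEEE Trans. Automat. Control*, 17 (1972).

[6] M. Rotkowitz and S. Lall, A characterization of convex problems in decentralized control, *IEEE Trans. Automat. Control*, 51 (2006).

[7] N. R. Sandell and M. Athans, Solution of some nonclassical LQG stochastic decision problems, *IEEE Trans. Automat. Control*, 19 (1974).

[8] B. Bamieh, F. Paganini, and M. A. Dahleh, Distributed control of spatially invariant systems, *IEEE Trans. Automat. Control*, 47 (2002).

[9] N. Motee and Q. Sun, Sparsity and spatial localization measures for spatially distributed systems, arXiv:1402.4148.

[10] R. Zhang, W. Li, and N. Li, On the optimal control of network LQR with spatially-exponential decaying structure, arXiv:2209.14376.

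[11] Y. Yan and Y. Shen, Distributed policy gradient for linear quadratic networked control with limited communication range, arXiv:2403.03055.

[12] C. Zhou and J. Matias, Spatiotemporal response decay for near-optimal distributed LQR via system level synthesis, arXiv:2610.11699.

[13] H. Feng and J. Lavaei, On the exponential number of connected components for the feasible set of optimal decentralized control problems, *American Control Conference*, 2019.

[14] S. Yüksel, Stochastic nestedness and the belief sharing information pattern, *IEEE Trans. Automat. Control*, 54 (2009).

[15] S. M. Asghari and A. Nayyar, Dynamic teams and decentralized control problems with substitutable actions, arXiv:1611.03592.

[16] R. Bansal and T. Başar, Stochastic teams with nonclassical information revisited: When is an affine law optimal?, *IEEE Trans. Automat. Control*, 32 (1987).

[17] H. T. Nguyen and A. A. Malikopoulos, Policy improvement from private information for decentralized LQG teams, arXiv:2610.15289.

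[18] Y. Wu and S. Verdú, Witsenhausen's counterexample: A view from optimal transport theory, *IEEE Conference on Decision and Control*, 2011.

[19] Y. Lu and T. Li, Linear optimality in the Witsenhausen's counterexample, arXiv:2610.25853.

[20] H. S. Witsenhausen, Equivalent stochastic control problems, *Math. Control Signals Systems*, 1 (1988).

[21] S. G. Bobkov and F. Götze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, *J. Funct. Anal.*, 163 (1999).

[22] D. Russo and J. Zou, Controlling bias in adaptive data analysis using information theory, *AISTATS*, 2016.

[23] J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.*, 34 (1973).

[24] S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire*, 7 (1990).

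[25] Y. Birk and T. Kol, Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients, *IEEE Trans. Inform. Theory*, 52 (2006).
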